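\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\su}{\mathfrak{su}(1,1)}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\be}{\boldsymbol{\epsilon}}

\title{Bivariate Racah Polynomials and the Recoupling of $\su$:\\ an Elementary Derivation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A short proof is given that Tratnik's bivariate Racah polynomials are the connection coefficients between two coupling schemes of four positive discrete series representations of $\su$, and that the intermediate Casimir operators act on these coefficients as the Racah difference operators. The coefficients are computed by setting one variable to zero and applying Newton's interpolation formula. The operators are computed from two contiguous relations of Gauss. No quadratic algebra, no hypergeometric summation or transformation, and no prior property of the Racah polynomials is needed. Their weight, norms and difference equations are obtained along the way.
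\end{abstract}

\section{Introduction}

Many families of orthogonal polynomials occur as matrices relating two natural bases of a representation, and their main properties can then be read from the representation. A basic example in two variables is Tratnik's family of Racah polynomials \cite{Tratnik}. Kalnins, Miller and Post \cite{KMP} found it in the representation theory of the symmetries of the Hamiltonian
\[
H=-\Delta_{S^3}+\sum_{i=1}^4\frac{g_i}{\xi_i^2},\qquad \sum_{i=1}^4\xi_i^2=1,
\]
and Genest and Vinet \cite{GV} identified $H$ and its symmetries with the Casimir operators of a fourfold tensor product of $\su$ representations. In this setting the main theorem of Post \cite[Section~3]{Post} has two parts. First, the overlaps between the eigenbases of $\{Q^{(12)},Q^{(123)}\}$ and $\{Q^{(23)},Q^{(234)}\}$ are bivariate Racah polynomials multiplied by the square roots of a weight and a normalization constant. Second, in the former basis $Q^{(23)}$ and $Q^{(234)}$ are the difference operators of Geronimo and Iliev \cite{GI}, and $Q^{(34)}$ is a further explicit three-term operator.

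The theorem has since been reproved and extended in several ways. Iliev and Xu \cite{IX} compute the overlaps by specializing Jacobi polynomials, multiplying two ${}_2F_1$ series and applying an iterated Whipple transformation. Iliev \cite{Iliev} then obtains the operators from the eigenvalue equations in \cite[Theorem~3.9]{GI}. The proofs in \cite{DGVV,DV} rest on the representation theory of the rank one Racah algebra (see also \cite{LP}), and for the operators they too invoke \cite{GI}. Cramp\'e, Frappat and Ragoucy \cite{CFR} recover the difference equations as well, by constructing representations of the rank two Racah algebra from its relations. Most recently, Cramp\'e, Post and Vinet \cite{CPV} obtained overlaps of Tratnik type from a known expansion with Wilson polynomial coefficients, used twice.

In this paper both parts are proved directly, for all positive lowest weights. For the overlaps, we restrict the lowest weight vectors to a line on which the Taylor coefficients are, up to explicit factors, the divided differences of the unknown overlaps. Newton's formula for the overlaps is then the defining series of the Racah polynomial, term by term. For the operators, we observe that each one is the middle part of the recurrence describing multiplication of a basis vector by a linear form. That recurrence is found one tensor factor at a time, so the coefficients of the nine-term operator appear already factored. Newton's formula is the only result quoted in the proof.

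Most of the tools are classical. The polynomial model and the bases made of Jacobi polynomials can be found in \cite{VdJ,KVdJ,Rosengren,LVdJ}. The three-factor identity \eqref{three} goes back to Dunkl \cite{Dunkl}, and composing two such identities is the usual tree method \cite{LVdJ,Scarabotti}. The idea of specializing variables is taken from \cite{IX}, where a different line is used. On our line the identity becomes an expansion of Fields--Wimp type \cite{FW}. Formula \eqref{projection} is the projection theorem for vector operators \cite{Edmonds}; a related passage from multiplication operators to Casimir operators is the tridiagonalization of \cite{GIVZ,CPV}. Recurrences such as \eqref{pieri} are known for Jacobi polynomials on the simplex \cite{SWS}, and difference equations are propagated along a tensor product in a similar spirit in \cite{GL}. What is offered here is the short proof that results from combining these tools.

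Section~\ref{sec2} sets up the model and treats three copies of $\su$. Section~\ref{sec3} proves the theorem, whose two parts are \eqref{overlap} and \eqref{main}. Section~\ref{sec4} draws some consequences for the polynomials, and Section~\ref{sec5} concludes.

\section{Background}\label{sec2}

\subsection{Positive discrete series representations on polynomials}

The positive discrete series representation with lowest weight $a/2>0$ is realized on $\mathbb C[t]$ by
\[
K_+=t,\qquad K_0=t\partial_t+\frac a2,\qquad K_-=t\partial_t^2+a\partial_t,\qquad
\langle t^k,t^l\rangle=\delta_{kl}\,k!\,(a)_k .
\]
Here $[K_0,K_\pm]=\pm K_\pm$, $[K_-,K_+]=2K_0$ and $K_+^*=K_-$. Recoupling coefficients depend only on the unitary equivalence classes of the factors, so we are free to use this model.

A tensor product with lowest weights $\nu_i=a_i/2>0$ is a space of polynomials in variables $t_i$. For a set $I$ of indices, let $t_I$, $a_I$, $K_0^{(I)}$ and $K_\pm^{(I)}$ denote the corresponding sums over $i\in I$, and let
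\[
Q^{(I)}=K_0^{(I)}\big(K_0^{(I)}-1\big)-K_+^{(I)}K_-^{(I)} .
\]
This operator is symmetric. It commutes with $K_0^{(L)}$ and $K_\pm^{(L)}$ whenever $L$ contains $I$ or is disjoint from it. We omit the superscript when the index set is clear.

A \emph{lowest vector} for $I$ is a homogeneous polynomial $f$ in the $t_i$, $i\in I$, with $K_-f=0$. If it has degree $m$, then its weight is $m+a_I/2$ and
\[
Qf=\kappa(m,a_I/2)f,\qquad \kappa(m,c)=(m+c)(m+c-1).
\]
For $c>0$ the numbers $\kappa(0,c),\kappa(1,c),\dots$ are distinct. In each degree $\ker K_-=(\operatorname{im}K_+)^\perp$, and $K_+$ is injective. Hence the lowest vectors of degree $m$ form a space of dimension $1$, $m+1$ or $\binom{m+2}{2}$ for two, three or four factors, respectively. The commutation relations also give
\begin{equation}\label{ladder}
K_-K_+^jf=K_+^jK_-f+j(2\mu+j-1)K_+^{j-1}f\qquad\text{if } K_0f=\mu f .
\end{equation}

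For two factors with variables $u,v$ and lowest weights $a/2,b/2$, put
\begin{equation}\label{J}
J_m^{a,b}(u,v)=\sum_{k=0}^m\frac{(-m)_k(m+a+b-1)_k}{k!\,(b)_k}\,v^ks^{m-k},\qquad s=u+v .
\end{equation}
This is a lowest vector, because \eqref{ladder} gives
\[
K_-\,v^ks^{m-k}=k(k+b-1)v^{k-1}s^{m-k}+(m-k)(m+k+a+b-1)v^ks^{m-k-1}
\]
and the terms cancel in pairs. In particular it is orthogonal to all multiples of $s$. Modulo $s$ it equals $u^m(m+a+b-1)_m/(b)_m$, and $J_m^{a,b}(u,0)=u^m$. Therefore
\begin{equation}\label{h}
\|J_m^{a,b}\|^2=h_m(a,b),\qquad h_m(a,b)=\frac{m!\,(a)_m(m+a+b-1)_m}{(b)_m}.
\end{equation}

Now let $f$ and $g$ be lowest vectors of weights $a/2$ and $b/2$ for disjoint sets $I$ and $I'$. By \eqref{ladder}, the map $u^iv^j\mapsto t_I^i\,t_{I'}^jfg$ intertwines the generators and multiplies inner products by $\|f\|^2\|g\|^2$. Thus
\begin{equation}\label{couple}
fg\,J_m^{a,b}(t_I,t_{I'})\ \text{ is a lowest vector for $I\cup I'$ of squared norm }\ \|f\|^2\|g\|^2h_m(a,b).
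\end{equation}
The Casimir operators of subsets of $I$ or of $I'$ commute with $t_I$ and $t_{I'}$, so this vector inherits any eigenvalues that $f$ and $g$ have under them. Repeating \eqref{couple} along a coupling scheme produces joint eigenvectors of the Casimir operators of that scheme. They are orthogonal, since their joint eigenvalues are distinct, and by the dimension count they form a basis of the lowest vectors of each degree.

\subsection{Three products of $\su$ and Newton interpolation}\label{sec22}

As in \cite{GI,Post}, the Racah polynomials are
\[
r_n(\alpha,\beta,\gamma,\delta;x)=(\alpha+1)_n(\beta+\delta+1)_n(\gamma+1)_n\;
{}_4F_3\!\left[\begin{matrix}-n,\ n+\alpha+\beta+1,\ -x,\ x+\gamma+\delta+1\\ \alpha+1,\ \beta+\delta+1,\ \gamma+1\end{matrix};1\right],
\]
where the prefactor cancels the denominators, so that $r_n$ is a polynomial in all its arguments. We abbreviate
\[
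\rho_n(x;a,b,c;M)=r_n(b-1,\,c-1,\,-M-1,\,M+a+b-1;\,x).
\]
The $k$th term of $\rho_n$ contains the factor $(-x)_k(k-M)_{n-k}$, and so
\begin{equation}\label{vanish}
\rho_n(x;a,b,c;M)=0\qquad\text{for integers } 0\le x\le M<n .
\end{equation}

Take three factors with variables $u,v,w$ and lowest weights $a/2,b/2,c/2>0$, and fix integers $0\le x\le M$. Both coupling schemes give bases of the lowest vectors of degree $M$, so there are constants $U_n$ such that
\[
J_x^{a,b}(u,v)\,J_{M-x}^{a+b+2x,\,c}(u+v,w)=\sum_{n=0}^MU_n\,J_n^{b,c}(v,w)\,J_{M-n}^{a,\,b+c+2n}(u,v+w).
\]
At $(u,v,w)=(1-y,y,0)$ this reads
\begin{equation}\label{line}
{}_2F_1\!\left[\begin{matrix}-x,\ x+a+b-1\\ b\end{matrix};y\right]
=\sum_{n=0}^MU_n\,y^n\,{}_2F_1\!\left[\begin{matrix}n-M,\ n+M+a+b+c-1\\ b+c+2n\end{matrix};y\right].
\end{equation}
For $0\le k\le M$ set
\[
\lambda_k=k(k+b+c-1),\qquad \theta_k=(-M)_k(M+a+b+c-1)_k .
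\]
The $\lambda_k$ are distinct and the $\theta_k$ are nonzero. Since $\lambda_j-\lambda_n=(j-n)(j+n+b+c-1)$, we have
\[
\prod_{j=0}^{k-1}(\lambda_j-\lambda_n)=(-n)_k(n+b+c-1)_k,\qquad
\prod_{j=n+1}^{k}(\lambda_j-\lambda_n)=(k-n)!\,(b+c+2n)_{k-n},
\]
the second for $k\ge n$. For such $k$, the coefficient of $y^k$ in the $n$th summand of \eqref{line} is therefore $U_n\theta_k\big/\big(\theta_n\prod_{j=n+1}^k(\lambda_j-\lambda_n)\big)$. Writing $U_n=\theta_nW_n\big/\prod_{j<n}(\lambda_j-\lambda_n)$ and comparing coefficients, we find
\begin{equation}\label{divided}
\sum_{n=0}^k\frac{W_n}{\prod_{0\le j\le k,\ j\ne n}(\lambda_j-\lambda_n)}=\frac{(-x)_k(x+a+b-1)_k}{k!\,(b)_k\,\theta_k}.
\end{equation}

The left side is the $k$th divided difference $A_k$ of the values $W_0,W_1,\dots$ at the nodes $-\lambda_0,-\lambda_1,\dots$. Newton's interpolation formula states that $W_n=\sum_{k=0}^nA_k\prod_{j<k}(\lambda_j-\lambda_n)$. Hence
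\[
W_n=\sum_{k=0}^n\frac{(-n)_k(n+b+c-1)_k(-x)_k(x+a+b-1)_k}{k!\,(b)_k\,\theta_k}=\frac{\rho_n(x;a,b,c;M)}{(b)_n\,\theta_n},
\]
by the definition of $\rho_n$. We have proved the polynomial identity
\begin{multline}\label{three}
J_x^{a,b}(u,v)\,J_{M-x}^{a+b+2x,\,c}(u+v,w)\\
=\sum_{n=0}^M\frac{(-1)^n\rho_n(x;a,b,c;M)}{(c)_n\,h_n(b,c)}\,J_n^{b,c}(v,w)\,J_{M-n}^{a,\,b+c+2n}(u,v+w).
\end{multline}
Note that the denominator depends on neither $x$ nor $M$.

\section{Four products of $\su$ and Tratnik's polynomials}\label{sec3}

Fix $\nu_1,\dots,\nu_4>0$ and an integer $N\ge0$, and let $\nu=\nu_1+\nu_2+\nu_3+\nu_4+N$. It is enough to work with the lowest vectors of degree $N$. Indeed, a power of the total $K_+$ commutes with every $Q^{(I)}$ and, by \eqref{ladder}, rescales all inner products of these vectors by the same factor. Put
\[
\beta_j=a_1+\dots+a_{j+1}-1,\qquad s_j=t_1+\dots+t_{j+1},\qquad 0\le j\le3 .
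\]
The labels $\bx=(x_1,x_2)$ and $\bn=(n_1,n_2)$ are pairs of nonnegative integers with $x_1\le x_2\le N$ and $|\bn|=n_1+n_2\le N$. We also set $x_0=0$ and $x_3=N$. The two coupling schemes give the orthogonal bases
\begin{align*}
\psi_\bx&=J_{x_1}^{a_1,a_2}(t_1,t_2)\;J_{x_2-x_1}^{a_{12}+2x_1,\,a_3}(t_{12},t_3)\;J_{N-x_2}^{a_{123}+2x_2,\,a_4}(t_{123},t_4),\\
\phi_\bn&=J_{n_1}^{a_2,a_3}(t_2,t_3)\;J_{n_2}^{a_{23}+2n_1,\,a_4}(t_{23},t_4)\;J_{N-|\bn|}^{a_1,\,a_{234}+2|\bn|}(t_1,t_{234}).
\end{align*}
We fix the phases of the orthonormal bases by
\[
|\nu_{12},\nu_{123},\nu\rangle=\frac{\psi_\bx}{\|\psi_\bx\|},\qquad
|\nu_{23},\nu_{234},\nu\rangle=(-1)^{|\bn|}\frac{\phi_\bn}{\|\phi_\bn\|}.
\]
Here $\nu_{12}=x_1+a_{12}/2$, $\nu_{123}=x_2+a_{123}/2$, $\nu_{23}=n_1+a_{23}/2$ and $\nu_{234}=|\bn|+a_{234}/2$, and a label $\nu_I$ means that $Q^{(I)}$ has the eigenvalue $\nu_I(\nu_I-1)$.

\subsection{The basis for $\{Q^{(23)},Q^{(234)}\}$ and the overlap coefficients}

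The normalized bivariate Racah polynomials are defined by
\begin{multline}\label{R2}
R_2(\bn;\bx;\beta;N)=\frac{r_{n_1}(\beta_1-\beta_0-1,\ \beta_2-\beta_1-1,\ -x_2-1,\ x_2+\beta_1;\ x_1)}{d_\bn\,(\beta_2-\beta_1)_{n_1}(\beta_3-\beta_2)_{n_2}}\\
\times r_{n_2}(2n_1+\beta_2-\beta_0-1,\ \beta_3-\beta_2-1,\ n_1-N-1,\ N+n_1+\beta_2;\ x_2-n_1),
\end{multline}
with $d_\bn=(-N)_{|\bn|}(-N-\beta_0)_{|\bn|}>0$. In our notation the two Racah factors are
\[
\rho_{n_1}(x_1;a_1,a_2,a_3;x_2)\qquad\text{and}\qquad \rho_{n_2}(x_2-n_1;\,a_1,\,a_{23}+2n_1,\,a_4;\,N-n_1).
\]

Apply \eqref{three} to the first two factors of $\psi_\bx$, with $x=x_1$ and $M=x_2$. This writes $\psi_\bx$ as a combination of the vectors
\[
J_{n_1}^{a_2,a_3}(t_2,t_3)\;J_{x_2-n_1}^{a_1,\,a_{23}+2n_1}(t_1,t_{23})\;J_{N-x_2}^{a_{123}+2x_2,\,a_4}(t_{123},t_4),\qquad 0\le n_1\le x_2 .
\]
Apply \eqref{three} again to the last two factors here, with $(u,v,w)=(t_1,t_{23},t_4)$, $x=x_2-n_1$ and $M=N-n_1$. The two steps produce exactly the two Racah factors above, and we obtain
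\begin{equation}\label{expansion}
\psi_\bx=\sum_{|\bn|\le N}(-1)^{|\bn|}\frac{d_\bn}{e_\bn}\,R_2(\bn;\bx;\beta;N)\,\phi_\bn,\qquad
e_\bn=h_{n_1}(a_2,a_3)\,h_{n_2}(a_{23}+2n_1,a_4).
\end{equation}
The terms with $n_1>x_2$ may be included because they vanish by \eqref{vanish}. The norms of $\psi_\bx$ and $\phi_\bn$ are given by \eqref{couple}, and the first part of the theorem follows:
\begin{equation}\label{overlap}
\langle\nu_{23},\nu_{234},\nu\,|\,\nu_{12},\nu_{123},\nu\rangle=\sqrt{\omega_\bx\sigma_\bn}\;R_2(\bn;\bx;\beta;N),
\end{equation}
where
\begin{gather*}
\omega_\bx^{-1}=\|\psi_\bx\|^2=h_{x_1}(a_1,a_2)\,h_{x_2-x_1}(a_{12}+2x_1,a_3)\,h_{N-x_2}(a_{123}+2x_2,a_4),\\
\sigma_\bn=\frac{d_\bn^2}{e_\bn^2}\|\phi_\bn\|^2=\frac{d_\bn^2}{e_\bn}\,h_{N-|\bn|}(a_1,a_{234}+2|\bn|).
\end{gather*}

\subsection{Casimir operators and multiplication by a linear form}\label{sec32}

The second part needs two short preparations. The first reduces the action of a Casimir operator to a multiplication. Let $I$ and $I'$ be disjoint, and let operators without a superscript refer to $I\cup I'$. Suppose that $\psi$ is a lowest vector for $I\cup I'$ of weight $\mu$, and that
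\[
t_I\psi=\chi_1+K_+\chi_0+K_+^2\chi_{-1},
\]
where each $\chi_\delta$ is zero or a lowest vector of weight $\mu+\delta$. Expanding the definition of $Q^{(I')}$ gives
\[
Q^{(I')}=Q+Q^{(I)}-2K_0^{(I)}(K_0-1)+K_+K_-^{(I)}+K_+^{(I)}K_- .
\]
Modulo the image of $K_+$ we have $2K_0^{(I)}\psi=K_-(t_I\psi)\equiv2\mu\chi_0$, by \eqref{ladder}. Hence
\begin{equation}\label{projection}
Q^{(I')}\psi=\big(Q+Q^{(I)}\big)\psi-2\mu(\mu-1)\chi_0
\end{equation}
holds modulo this image. Both sides lie in $\ker K_-=(\operatorname{im}K_+)^\perp$, so \eqref{projection} holds exactly.

The second preparation concerns a single factor of $\psi_\bx$. For $F(a,b)={}_2F_1(a,b;c;z)$ we use Gauss's contiguous relations
\begin{align*}
(b-a)F(a,b)&=bF(a,b+1)-aF(a+1,b),\\
(b-a)(1-z)F(a,b)&=(c-a)F(a-1,b)+(b-c)F(a,b-1).
\end{align*}
In each the constant terms agree. After removal of a common factor, the coefficients of $z^k$, $k\ge1$, give the identities $b-a=(b+k)-(a+k)$ and
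\begin{multline*}
(b-a)\big[(a+k-1)(b+k-1)-k(c+k-1)\big]\\
=(c-a)(a-1)(b+k-1)+(b-c)(b-1)(a+k-1).
\end{multline*}
For $\eta>0$ and $0<y<1$, set
\[
F_{p,q}^{\eta}(y)=y^p\,{}_2F_1(\eta+p-q,\ \eta+p+q;\ 2\eta;\ 1-y),
\]
and assume $2q\ne0,\pm1$. The two relations are then the cases $\epsilon=1$ and $\epsilon=-1$ of the single formula
\begin{equation}\label{half}
y^{1/2}F^\eta_{p,q}=\sum_{\delta=\pm1}\frac{\eta+\epsilon p+\delta q}{2\delta q}\,F^\eta_{p+\epsilon/2,\;q+\delta/2}.
\end{equation}
Using it twice, with equal or with opposite values of $\epsilon$, we get
\begin{equation}\label{whole}
yF^\eta_{p,q}=\sum_{\delta=0,\pm1}\frac{B^{\epsilon,\delta}}{D^\delta}\,F^\eta_{p+\epsilon,\;q+\delta}\qquad\text{for each }\epsilon\in\{0,\pm1\}.
\end{equation}
The coefficients are, for $\epsilon,\delta=\pm1$,
\begin{equation}\label{B}
\begin{aligned}
B^{\epsilon,\delta}&=(\eta+\epsilon p+\delta q)_2, &\quad B^{0,\delta}&=(\eta+\delta q)^2-p^2, &\quad D^\delta&=2\delta q(2\delta q+1),\\
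B^{\epsilon,0}&=q^2-(\eta+\epsilon p)^2, & B^{0,0}&=p^2+q^2-\tfrac12-\eta(\eta-1), & D^0&=2q^2-\tfrac12 .
\end{aligned}
\end{equation}
Indeed, when $q$ moves by $\pm1$ the coefficient is a product of two coefficients of \eqref{half}, which gives the first row. When $q$ returns to its value and $p$ moves by $\epsilon=\pm1$, there are two such products, $B^{\epsilon,0}/D^{1}$ and $B^{\epsilon,0}/D^{-1}$, and $1/D^1+1/D^{-1}=1/D^0$. Finally, the coefficients of \eqref{half} add up to $1$, so those of \eqref{whole} do too, and
\[
\frac{B^{0,0}}{D^0}=1-\frac{B^{0,1}}{D^1}-\frac{B^{0,-1}}{D^{-1}}=1-\frac{\eta(\eta-1)+q^2-p^2}{D^0}.
\]

\subsection{The action of $Q^{(23)}$, $Q^{(234)}$ and $Q^{(34)}$}\label{sec33}

The three operators are treated at once. Let $0\le i<\ell\le3$, $I=\{1,\dots,i+1\}$ and $I'=\{i+2,\dots,\ell+1\}$. The cases required are $(i,\ell)=(0,2)$, $(0,3)$ and $(1,3)$. Put
\[
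p_j=x_j+\beta_j/2,\qquad y_j=s_{j-1}/s_j,
\]
and write $B_j^{\epsilon,\delta}$, $D_j^\delta$ for the quantities \eqref{B} at $(\eta,p,q)=(\nu_{j+1},p_{j-1},p_j)$. Assume for now that $\beta_1,\beta_2,\beta_3\notin\{0,1\}$. Since $\beta_j>-1$, this ensures that $2p_j\ne0,\pm1$ for $j\ge1$.

Let $\psi_\bx^{[\ell]}$ be the product of the first $\ell$ factors of $\psi_\bx$. It depends on $x_1,\dots,x_\ell$ and is a lowest vector for $I\cup I'$ of weight $\mu=p_\ell+\frac12$. For positive $t_1,\dots,t_4$, the definition \eqref{J} gives
\[
\psi_\bx^{[\ell]}=s_\ell^{\,x_\ell}\prod_{j=1}^\ell y_j^{-\beta_{j-1}/2}\,F^{\nu_{j+1}}_{p_{j-1},\,p_j}(y_j).
\]
Multiply this by $t_I=s_\ell\,y_{i+1}\cdots y_\ell$, and apply \eqref{whole} to the factors $j=i+1,\dots,\ell$ in turn. At the first step take $\epsilon=0$. At each later step take for $\epsilon$ the shift that $p_{j-1}$ has just received, so that neighbouring factors continue to share their common index. The result is
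\begin{equation}\label{pieri}
t_I\,\psi_\bx^{[\ell]}=\sum_{\epsilon_{i+1},\dots,\epsilon_\ell\in\{0,\pm1\}}\ \Bigg(\prod_{j=i+1}^\ell\frac{B_j^{\epsilon_{j-1},\epsilon_j}}{D_j^{\epsilon_j}}\Bigg)\,s_\ell^{\,1-\epsilon_\ell}\,\psi^{[\ell]}_{\bx+\be},
\end{equation}
where all other $\epsilon_j$ are zero and $\bx+\be$ means that each $x_j$ is replaced by $x_j+\epsilon_j$.

Only nondecreasing sequences $\bx+\be$ contribute to \eqref{pieri}. To see this, let $m=x_j-x_{j-1}=p_j-p_{j-1}-\nu_{j+1}$. Then $B_j^{1,0}$ and $B_j^{0,-1}$ contain the factor $m$, and $B_j^{1,-1}=m(m-1)$. So the coefficient vanishes whenever $m+\epsilon_j-\epsilon_{j-1}<0$.

Thus \eqref{pieri} is a polynomial identity of the form required for \eqref{projection}, with $K_+=s_\ell$, and $\chi_0$ comes from the terms with $\epsilon_\ell=0$. The factor $2\mu(\mu-1)=D^0_\ell$ cancels the last denominator, and $Q+Q^{(I)}$ acts on $\psi_\bx^{[\ell]}$ as a scalar. The remaining factors of $\psi_\bx$ commute with $Q^{(I')}$ and are unchanged by shifts with $\epsilon_\ell=0$. Multiplying by them, we obtain
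\begin{equation}\label{action}
Q^{(I')}\psi_\bx=c_\bx\psi_\bx-\sum_{\epsilon_{i+1},\dots,\epsilon_{\ell-1}}\frac{\prod_{j=i+1}^{\ell}B_j^{\epsilon_{j-1},\epsilon_j}}{\prod_{j=i+1}^{\ell-1}D_j^{\epsilon_j}}\,\big(\psi_{\bx+\be}-\psi_\bx\big),\qquad \epsilon_i=\epsilon_\ell=0,
\end{equation}
for some scalar $c_\bx$. To find it, evaluate at $t=(1,0,0,0)$. Every $\psi_\bx$ equals $1$ there, so the sum disappears. The variables indexed by $I'$ vanish there, so $K_+^{(I')}$ contributes $0$ and $K_0^{(I')}$ contributes $a_{I'}/2$. Hence $c_\bx=\kappa(0,a_{I'}/2)$.

With $T_{x_j}$ the unit shift in $x_j$, the three instances of \eqref{action} are the operators
\begin{align}
\Lambda_1&=\kappa(0,\nu_2+\nu_3)-\sum_{\epsilon=\pm1}\frac{B_1^{0,\epsilon}B_2^{\epsilon,0}}{D_1^\epsilon}\big(T_{x_1}^\epsilon-1\big),\label{L1}\\
\Lambda_2&=\kappa(0,\nu_2+\nu_3+\nu_4)-\sum_{\epsilon,\delta=0,\pm1}\frac{B_1^{0,\epsilon}B_2^{\epsilon,\delta}B_3^{\delta,0}}{D_1^\epsilon D_2^\delta}\big(T_{x_1}^\epsilon T_{x_2}^\delta-1\big),\label{L2}\\
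\Omega_1&=\kappa(0,\nu_3+\nu_4)-\sum_{\delta=\pm1}\frac{B_2^{0,\delta}B_3^{\delta,0}}{D_2^\delta}\big(T_{x_2}^\delta-1\big).\label{O1}
\end{align}
The matrix entries of $Q^{(I')}$ in the basis $\psi_\bx$ are continuous in $\nu_1,\dots,\nu_4>0$. The singularities at the excluded values $\beta_j\in\{0,1\}$ are therefore removable, and the formulas hold there with the limiting coefficients.

In the original variables, \eqref{B} reads
\begin{gather*}
B_j^{0,0}=x_{j-1}(x_{j-1}+\beta_{j-1})+x_j(x_j+\beta_j)+\tfrac12(\beta_{j-1}+1)(\beta_j-1),\\
B_j^{0,1}=(x_j+x_{j-1}+\beta_j)(x_j-x_{j-1}+\beta_j-\beta_{j-1}),\\
B_j^{1,0}=(x_j-x_{j-1})(x_j+x_{j-1}+\beta_j),\qquad B_j^{1,1}=(x_j+x_{j-1}+\beta_j)_2,\\
D_j^1=(2x_j+\beta_j)_2,\qquad D_j^0=\tfrac12(2x_j+\beta_j-1)(2x_j+\beta_j+1).
\end{gather*}
Reversing the direction of the shift in $x_j$ amounts to $p_j\mapsto-p_j$, that is, to $x_j\mapsto-x_j-\beta_j$. So the sums in \eqref{L1} and \eqref{L2} are the operators $\mathcal L_1^x$ and $\mathcal L_2^x$ of \cite{GI}, and $\Omega_1$ is the additional operator of \cite{Post}.\footnote{A few misprints must be allowed for in comparing with \cite{Post}. There, the constant term of $\Omega_1$ should have no factor $\frac14$, the factor $x_2+x_1+\beta_2$ of $\tilde E$ should be $x_2+x_1+\beta_1$, the sum $x_2+x_2$ in $C^{(2)}_{(1,0)}$ should be $x_2+x_1$, and $\kappa(x_j,\beta_j)$ stands for $\kappa(x_j,(\beta_j+1)/2)$. Our operators agree with those of \cite{DV}. The denominator of \eqref{R2} is the one used in \cite{IX}; it does not involve $\bx$, so its choice affects only $\sigma_\bn$ and the phases.}

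Finally, describe a lowest vector $f$ of degree $N$ by its orthonormal coordinates $\omega_\bx^{1/2}\langle\psi_\bx,f\rangle$. The Casimir operators are symmetric and the coefficients in \eqref{action} are real, so on these coordinates
\begin{equation}\label{main}
\begin{aligned}
Q^{(12)}&=\kappa\big(x_1,\tfrac{\beta_1+1}2\big), &\qquad Q^{(23)}&=\omega_\bx^{1/2}\,\Lambda_1\,\omega_\bx^{-1/2},\\
Q^{(123)}&=\kappa\big(x_2,\tfrac{\beta_2+1}2\big), & Q^{(234)}&=\omega_\bx^{1/2}\,\Lambda_2\,\omega_\bx^{-1/2},\\
Q^{(1234)}&=\kappa\big(N,\tfrac{\beta_3+1}2\big), & Q^{(34)}&=\omega_\bx^{1/2}\,\Omega_1\,\omega_\bx^{-1/2}.
\end{aligned}
\end{equation}
This is the second part of the theorem. It determines all six operators $Q^{(ij)}$, because
\[
Q^{(I)}=\sum_{\{i,j\}\subset I}Q^{(ij)}-(|I|-2)\sum_{i\in I}\nu_i(\nu_i-1).
\]

\section{Some consequences of the derivation}\label{sec4}

\subsection{Orthogonality, difference equations and the algebra ${\rm QR}(9)$}

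The matrix \eqref{overlap} is orthogonal, and its rows are the coordinates of joint eigenvectors of $Q^{(23)}$ and $Q^{(234)}$. Hence, on the lattice $0\le x_1\le x_2\le N$,
\begin{gather*}
\sum_\bx\omega_\bx\,R_2(\bn;\bx;\beta;N)\,R_2(\bn';\bx;\beta;N)=\frac{\delta_{\bn\bn'}}{\sigma_\bn},\\
\Lambda_1R_2=\kappa(n_1,\nu_2+\nu_3)R_2,\qquad \Lambda_2R_2=\kappa(|\bn|,\nu_2+\nu_3+\nu_4)R_2 .
\end{gather*}
These are the orthogonality relation of \cite{Tratnik} and the difference equations of \cite{GI}, neither of which was assumed.

By \eqref{main}, the two multiplication operators together with $\Lambda_1$, $\Lambda_2$ and $\Omega_1$ satisfy every relation that holds among the intermediate Casimir operators. This applies in particular to the quadratic relations that define ${\rm QR}(9)$ in \cite{Post}. We have not needed the explicit form of those relations and do not rederive it.

\subsection{Bispectrality}

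The vectors $J_m^{a,b}(u,v)$ and $J_m^{b,a}(v,u)$ are proportional, since both span the lowest vectors of degree $m$. So $\phi_\bn$ is a multiple of the vector $\psi_{(n_1,|\bn|)}$ formed with the factors in the order $2,3,4,1$. Applying \eqref{main} to that order expresses every $Q^{(I)}$ as a difference operator that moves each of $n_1$ and $|\bn|$ by at most one. As functions of $\bn$, the overlaps \eqref{overlap} are eigenfunctions of the operators so obtained from $Q^{(12)}$ and $Q^{(123)}$, with eigenvalues $\kappa(x_j,(\beta_j+1)/2)$, $j=1,2$. These are the recurrence relations in the degrees.

\subsection{The basis for $\{Q^{(34)},Q^{(234)}\}$}

One can also apply \eqref{three} to $\psi_\bx$ first with $(u,v,w)=(t_{12},t_3,t_4)$ and then with $(u,v,w)=(t_1,t_2,t_{34})$. This expands $\psi_\bx$ in the eigenbasis of $Q^{(34)}$ and $Q^{(234)}$. Up to nonzero factors independent of $\bx$, the coefficients are
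\[
\rho_{m_1}(x_2-x_1;\,a_{12}+2x_1,\,a_3,\,a_4;\,N-x_1)\;\rho_{m_2}(x_1;\,a_1,\,a_2,\,a_{34}+2m_1;\,N-m_1),\qquad m_1+m_2\le N,
\]
where \eqref{vanish} again accounts for the absent terms. By \eqref{main}, these products form a basis of joint eigenfunctions of $\Omega_1$ and $\Lambda_2$, with eigenvalues $\kappa(m_1,\nu_3+\nu_4)$ and $\kappa(m_1+m_2,\nu_2+\nu_3+\nu_4)$. This solves the eigenvalue problem considered in \cite[Section~4.3]{Post}.

\section{Conclusions}\label{sec5}

The connection between bivariate Racah polynomials and the recoupling of four copies of $\su$ has been reduced to two calculations in one variable. The divided differences \eqref{divided} give the polynomials, and they take the place of the Racah algebra or of Whipple's transformation. The two-term relation \eqref{half} gives the operators, and it takes the place of the eigenvalue theorem of Geronimo and Iliev. It also accounts for the form of their coefficients, since each factor $B_j$ comes from one step of the coupling scheme.

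Neither calculation depends on the number of tensor factors. With more factors, \eqref{three} is applied once more for each new one, and Sections~\ref{sec32} and~\ref{sec33} give \eqref{action} for every pair $i<\ell$ without change. This leads to the higher rank formulas of \cite{IX,Iliev,DV}. Since Newton's formula holds for arbitrary distinct nodes, it is natural to ask whether the multivariate $q$-Racah polynomials admit an equally short treatment. We have not pursued this.

\begin{thebibliography}{99}\small

\bibitem{CFR} Cramp\'e N., Frappat L., Ragoucy E., Representations of the rank two Racah algebra and orthogonal multivariate polynomials, \emph{Linear Algebra Appl.} \textbf{664} (2023), 165--215, arXiv:2206.01031.

\bibitem{CPV} Cramp\'e N., Post S., Vinet L., Realization embeddings of the rank two Racah algebra into the rank two Jacobi algebra, arXiv:2607.29358.

\bibitem{DGVV} De Bie H., Genest V.X., van de Vijver W., Vinet L., A higher rank Racah algebra and the $\mathbb Z_2^n$ Laplace--Dunkl operator, \emph{J. Phys. A} \textbf{51} (2018), 025203.

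\bibitem{DV} De Bie H., van de Vijver W., A discrete realization of the higher rank Racah algebra, \emph{Constr. Approx.} \textbf{52} (2020), 1--29, arXiv:1808.10520.

\bibitem{Dunkl} Dunkl C.F., Orthogonal polynomials with symmetry of order three, \emph{Canad. J. Math.} \textbf{36} (1984), 685--717.

\bibitem{Edmonds} Edmonds A.R., \emph{Angular momentum in quantum mechanics}, Princeton University Press, 1957.

\bibitem{FW} Fields J.L., Wimp J., Expansions of hypergeometric functions in hypergeometric functions, \emph{Math. Comp.} \textbf{15} (1961), 390--395.

\bibitem{GIVZ} Genest V.X., Ismail M.E.H., Vinet L., Zhedanov A., Tridiagonalization of the hypergeometric operator and the Racah--Wilson algebra, \emph{Proc. Amer. Math. Soc.} \textbf{144} (2016), 4441--4454.

\bibitem{GV} Genest V.X., Vinet L., The generic superintegrable system on the 3-sphere and the $9j$ symbols of $\su$, \emph{SIGMA} \textbf{10} (2014), 108.

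\bibitem{GI} Geronimo J.S., Iliev P., Bispectrality of multivariable Racah--Wilson polynomials, \emph{Constr. Approx.} \textbf{31} (2010), 417--457, arXiv:0705.1469.

\bibitem{GL} Groenevelt W., Ledoux R., Multivariate analogues of Ruijsenaars' hypergeometric function, arXiv:2611.00445.

\bibitem{Iliev} Iliev P., The generic quantum superintegrable system on the sphere and Racah operators, \emph{Lett. Math. Phys.} \textbf{107} (2017), 2029--2045, arXiv:1608.04590.

\bibitem{IX} Iliev P., Xu Y., Connection coefficients for classical orthogonal polynomials of several variables, \emph{Adv. Math.} \textbf{310} (2017), 290--326, arXiv:1506.04682.

\bibitem{KMP} Kalnins E.G., Miller W. Jr., Post S., Two-variable Wilson polynomials and the generic superintegrable system on the 3-sphere, \emph{SIGMA} \textbf{7} (2011), 051.

\bibitem{KVdJ} Koelink H.T., Van der Jeugt J., Convolutions for orthogonal polynomials from Lie and quantum algebra representations, \emph{SIAM J. Math. Anal.} \textbf{29} (1998), 794--822.

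\bibitem{LP} Labriet Q., Poulain d'Andecy L., Realisations of Racah algebras using Jacobi operators and convolution identities, arXiv:2304.00820.

\bibitem{LVdJ} Lievens S., Van der Jeugt J., $3nj$-coefficients of $\su$ as connection coefficients between orthogonal polynomials in $n$ variables, \emph{J. Math. Phys.} \textbf{43} (2002), 3824--3849.

\bibitem{Post} Post S., Racah polynomials and recoupling schemes of $\su$, \emph{SIGMA} \textbf{11} (2015), 057, arXiv:1504.03705.

\bibitem{Rosengren} Rosengren H., Multivariable orthogonal polynomials and coupling coefficients for discrete series representations, \emph{SIAM J. Math. Anal.} \textbf{30} (1999), 233--272.

\bibitem{Scarabotti} Scarabotti F., The tree method for multidimensional $q$-Hahn and $q$-Racah polynomials, \emph{Ramanujan J.} \textbf{25} (2011), 57--91.

\bibitem{SWS} Steinr\"ucken M., Wang Y.X.R., Song Y.S., An explicit transition density expansion for a multi-allelic Wright--Fisher diffusion with general diploid selection, arXiv:1208.5087.

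\bibitem{Tratnik} Tratnik M.V., Some multivariable orthogonal polynomials of the Askey tableau -- discrete families, \emph{J. Math. Phys.} \textbf{32} (1991), 2337--2342.

\bibitem{VdJ} Van der Jeugt J., Coupling coefficients for Lie algebra representations and addition formulas for special functions, \emph{J. Math. Phys.} \textbf{38} (1997), 2728--2740.

\end{thebibliography}
\end{document}
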